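\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thmlll}{Asymmetric Local Lemma}
\newtheorem*{thmch}{Chernoff Bound}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Ex}{\mathop{\bf E\/}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{A Short Proof of the List Coloring Bound for Triangle-Free Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper and Mubayi proved that a triangle-free hypergraph of rank three, in which each vertex lies in at most $\Delta_2$ edges of size two and at most $\Delta_3$ edges of size three, has list chromatic number
\[
O\left(\max\left\{\frac{\Delta_2}{\log\Delta_2},\ \left(\frac{\Delta_3}{\log\Delta_3}\right)^{1/2}\right\}\right).
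\]
We give a short, self-contained proof. Each color independently runs a local random process, which produces an independent set and leaves a weight on the other vertices. One such round halves a weighted degree, and its analysis can afford to lose constant factors. Codegrees play no role, and the only tools quoted are the local lemma and the Chernoff bound. The argument is the same in every rank, so it also proves the generalization due to Li and Postle.
\end{abstract}

\section{Introduction}
All hypergraphs in this paper are finite and have no repeated edges. A hypergraph has \emph{rank} $k$ if its edges have sizes between $2$ and $k$, and the \emph{$i$-degree} of a vertex counts the edges of size $i$ through it. A coloring of the vertices is \emph{proper} if it leaves no edge monochromatic. The \emph{list chromatic number} $\chi_l(H)$ is the least $q$ such that, however each vertex is given a list of $q$ colors, a proper coloring can be chosen from the lists. Logarithms are natural.

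Johansson~\cite{johansson} proved that triangle-free graphs of maximum degree $\Delta$ satisfy $\chi_l=O(\Delta/\log\Delta)$. His argument colors the graph in many small random steps. Molloy~\cite{molloy} found a much simpler proof with leading constant $1+o(1)$, and still shorter proofs followed; see for example \cite{bernshteyn, martinssoncount}.

For hypergraphs, Frieze and Mubayi~\cite{fm} bounded the chromatic number of linear triangle-free triple systems by $O(\sqrt{\Delta/\log\Delta})$. Cooper and Mubayi~\cite{cm} obtained a common generalization of this bound and Johansson's, valid for all triangle-free hypergraphs of rank three. Li and Postle~\cite{lp} extended it to every rank. These are the two proofs of the rank three theorem that we know, and both are long. The first carries six invariants through the iteration, subject to twenty-one relations among its parameters. The second uses a codegree reduction algorithm, Janson's inequality, and a version of Talagrand's inequality with exceptional outcomes. As Li and Postle point out, it is not clear how to adapt the short proofs for graphs to this setting.

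\subsection{Our Result}
We give a short proof of the theorems of \cite{cm} and \cite{lp}.

\begin{definition}
Three distinct vertices $x,y,z$ and three edges $e,f,g$ form a \emph{triangle} if $e$, $f$, $g$ meet $\{x,y,z\}$ in exactly $\{x,y\}$, $\{y,z\}$, $\{z,x\}$, respectively.
\end{definition}

\noindent
This is equivalent to the definition in \cite{cm}, which asks that the three pairs lie in the three edges and that $\{x,y,z\}\cap e\cap f\cap g=\emptyset$.

\begin{thm}\label{mainthm}
For each $k\ge2$ there is a constant $c_k$ with the following property. If $H$ is a triangle-free hypergraph of rank $k$ whose $i$-degrees are at most $\Delta_i$ for $2\le i\le k$, where each $\Delta_i\ge2$, then
\[
\chi_l(H)\le c_k\max_{2\le i\le k}\left(\frac{\Delta_i}{\log\Delta_i}\right)^{1/(i-1)}.
\]
\end{thm}

\noindent
The case $k=3$ is the main theorem of \cite{cm}. The condition $\Delta_i\ge2$ serves only to make the bound meaningful. We make no attempt to optimize $c_k$.

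In our proof every vertex puts a weight on each color of its list. In one round, each color visits a random half of the vertices, one at a time, and selects an independent set among them. Meanwhile it updates the weights of the unvisited vertices, preserving a constant fraction of each weight in expectation. Different colors do not interact. Consequently the total weight left at a vertex is a sum of independent variables, and a small set $S$ escapes all the independent sets with probability at most $\eta^{|S|}$, where $\eta$ is as small a constant as we like. The gain of a factor $\eta$ in the degrees pays for all the constant factors lost elsewhere.

Several ingredients come from earlier work. The sequential weight process is due to Martinsson~\cite{martinsson} and Martinsson and Steiner~\cite{ms}, who used it for fractional coloring of graphs. Dhawan~\cite{dhawan} analyzed it using Johansson's entropy function, as we do. The hypergraph update rule we use appears in the work of Yu and Zhang~\cite{yz} on fractional coloring, as does the observation behind Claim~\ref{superclaim}, that a vertex outside an edge affects at most one vertex of that edge. Keeping a separate hypergraph for each color comes from \cite{cm}, and combining all edge sizes in one weighted degree comes from \cite{lp}. Colors of large degree are discarded as in \cite{ps, lp}, and our moment estimate is of the kind used in \cite{jor}. Our contribution is the passage from this process to list coloring: we make the process local by using random times, stop it halfway, and iterate independent copies of it.

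\subsection{Organization}
Section~\ref{sec_tools} states the two tools we quote. Section~\ref{sec_algorithm} describes one round of the algorithm, and Section~\ref{sec_analysis} analyzes it. Triangle-freeness enters only through two short claims, which are proved in Section~\ref{sec_trianglefree} together with Theorem~\ref{mainthm}.

\section{Tools}\label{sec_tools}
\begin{thmlll}[see \cite{molloyreed}]
Let $\mathcal E$ be a finite family of events, each of probability at most $1/4$. Suppose that each $A\in\mathcal E$ is mutually independent of all the other events outside some subfamily $\mathcal D_A$, and that $\sum_{B\in\mathcal D_A}\Pr[B]\le1/4$. Then the probability that no event of $\mathcal E$ occurs is positive.
\end{thmlll}

\begin{thmch}[see \cite{mcdiarmid}]
If $Y$ is a sum of independent random variables with values in $[0,b]$, then $\Pr[Y\le\Ex[Y]/2]\le e^{-\Ex[Y]/(8b)}$.
\end{thmch}

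\section{Coloring Algorithm}\label{sec_algorithm}
Fix $k\ge2$, put $K=30k$, and let $q$ be sufficiently large in terms of $k$. Throughout Sections~\ref{sec_algorithm} and~\ref{sec_analysis}, $H$ is a hypergraph of rank $k$ in which every vertex $v$ has a list $L(v)$ of $q$ colors and has at most $q^{2k}$ neighbors. Two vertices are neighbors if they share an edge of $H$, and distances refer to this relation.

For a hypergraph $G$, a nonnegative function $w$ on its vertices, and a vertex set $f$, write
\[
w[f]=\prod_{x\in f}w(x),\qquad d(v;G,w)=\sum_{e\in G:\ v\in e}w[e-v].
\]

\begin{definition}
A \emph{$D$-system} on a set $V\subseteq V(H)$ consists, for each color $c$, of a triangle-free hypergraph $H_c$ on $V$ and a function $p_c:V\to[0,1]$. Every edge of $H_c$ must have size at least two and be contained in an edge of $H$. For all $v\in V$ and all $c$ we require:
\begin{enumerate}[({P}1)]
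\item $\sum_{c'} p_{c'}(v)\ge K$, and $p_c(v)=0$ if $c\notin L(v)$;
\item $p_c(v)\le q^{-1/2}e^{-22D}$;
\item $d(v;H_c,p_c)\le D$ if $p_c(v)>0$.
\end{enumerate}
A \emph{coloring} of the system gives each $v\in V$ a color $c$ with $p_c(v)>0$ so that, for every $c$, no edge of $H_c$ has all its vertices colored $c$.
\end{definition}

A round takes a $D$-system with $1<D\le\log q$ as input. Set
\[
T=\lceil2k^2\log q\rceil,\qquad \hat p=q^{-1/2}e^{-14D}.
\]
We perform the following three steps independently for each color $c$, writing $G=H_c$ and $p=p_c$.

\medskip\noindent
\textbf{Step 1 (labels).} Each $v\in V$ receives a time $t(v)\in\{1,\dots,2T\}$ and a number $\xi(v)\in[0,1)$, all uniform and independent. Order $V$ by time, using a fixed order among vertices of equal time. A vertex is \emph{early} if $t(v)\le T$ and \emph{late} otherwise. An edge of $G$ is \emph{tied} if two of its vertices have the same time.

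\medskip\noindent
\textbf{Step 2 (selection).} Start with $w=p$ and visit the early vertices in order. At the visit of $u$, let $a=w(u)$. Say that $u$ \emph{threatens} $v$ if some untied edge of $G$ has last vertex $v$ and second last vertex $u$, and all its other vertices have been selected.
\begin{itemize}
\item If $\xi(u)<a$, \emph{select} $u$. Set $w(u)=1$, and set $w(v)=0$ for each $v$ threatened by $u$.
\item Otherwise set $w(u)=0$, and replace $w(v)$ by $w(v)/(1-a)$ for each $v$ threatened by $u$. If this makes $w(v)>\hat p$, reset $w(v)$ to $0$.
\end{itemize}

\noindent
\textbf{Step 3 (cleaning).} Let $\tilde w$ denote the weights at the end of Step 2. Set $w(v)=0$ if $d(v;G,\tilde w)>8D$, or if $v$ lies in a tied edge whose other vertices were all selected. Otherwise keep $w(v)=\tilde w(v)$.

\medskip
Note that a zero weight stays zero. During Step 2, an unvisited vertex $v$ has weight in $\{0\}\cup[p(v),\hat p]$, and a visited vertex keeps its weight of $0$ or $1$.

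Let $w_c$ be the final weight function for color $c$, and let $I_c=\{v:w_c(v)=1\}$. Each vertex of $\bigcup_cI_c$ is given some color $c$ with $v\in I_c$. The output of the round lives on the uncolored set $U=V\setminus\bigcup_cI_c$ and is defined by
\[
p'_c=8w_c|_U,\qquad H'_c=\{e\setminus I_c:\ e\in H_c,\ \ e\setminus I_c\subseteq U,\ \ |e\setminus I_c|\ge2\}.
\]

\subsection{Parameters and Notation}
The analysis uses two more parameters, $\eta=8^{-k-1}$ and $s=\lceil q^{1/4}\rceil$. For large $q$, the following hold for all $1<D\le\log q$:
\begin{enumerate}[({R}1)]
\item $ks\hat p\le\eta/2$;
\item $\binom k2/(2T)\le1/(8D)$;
\item $e^{-(K-1)/8}\le\eta$;
\item $e^{-\sqrt q}\le2^{-s}$ and $(q+1)(q^{2k}+1)^{4T+2}\,2^{-s}\le1/4$.
\end{enumerate}
For the last inequality, note that $(q+1)(q^{2k}+1)^{4T+2}=e^{O_k(\log^2q)}$. We write $\one[A]$ for the indicator of an event $A$.

\section{Analysis of Algorithm}\label{sec_analysis}
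\begin{lemma}[Main Lemma]\label{mainlemma}
Every $D$-system with $0<D\le\log q$ has a coloring.
\end{lemma}

\noindent
We deduce this from two lemmas about a single round. The first concerns one color, and we omit the subscript $c$.

\begin{lemma}\label{onecolor}
The output $w$, $I$ of Steps 1--3 has the following properties.
\begin{enumerate}[({Q}1)]
\item If $e\in G$ and $w[e]>0$, then $|e\setminus I|\ge2$.
\item If $w(v)>0$, then $p(v)>0$ and $d(v;G,w)\le8D$. If $v\notin I$, then $w(v)\le\hat p$.
\item $w(v)$ is determined by the labels of the vertices within distance $2T$ of $v$.
\item $\Pr[v\in I]\ge p(v)/4$ and $\Ex[w(v)\one[v\notin I]]\ge p(v)/4$.
\item If $S\subseteq V$ and $|S|\le ks$, then $\Pr[I\cap S\ne\emptyset]\ge\frac18\sum_{v\in S}p(v)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{roundlemma}
With positive probability, the pairs $(H'_c,p'_c)$ form a $(D/2)$-system on $U$.
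\end{lemma}

\noindent
The two facts we need about triangles are as follows; see Section~\ref{sec_trianglefree} for the proofs.

\begin{claim}\label{superclaim}
Condition on the times, and let $f$ be an edge of $G$ or a single vertex. Then $w[f]$ is a supermartingale during Step 2. In particular, its expectation before or after any given visit is at most $p[f]$.
\end{claim}

\begin{claim}\label{traceclaim}
Each $H'_c$ is triangle-free.
\end{claim}

\subsection{Proof of Main Lemma}
The case $D\le1$ is treated in Section~\ref{sec_finalstep}. For $D>1$ we use induction on $\lceil\log_2D\rceil$. Fix an outcome of the round given by Lemma~\ref{roundlemma}, and color the resulting $(D/2)$-system on $U$. Now all of $V$ is colored. A vertex $v$ of color $c$ lies in $I_c\cup U$ and has $w_c(v)>0$, so $p_c(v)>0$. Suppose that all vertices of some $e\in H_c$ have color $c$. Then $e\setminus I_c\subseteq U$, and $|e\setminus I_c|\ge2$ by (Q1). So $e\setminus I_c$ is an edge of $H'_c$ colored entirely $c$, a contradiction. \qed

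\subsection{Proof of Lemma \ref{onecolor}}
Property (Q2) is immediate from the algorithm. Let $w^*(v)$ denote the weight of $v$ just before its visit if $v$ is early, and let $w^*(v)=\tilde w(v)$ if $v$ is late.

\medskip\noindent\textbf{Proof of (Q1).}
Suppose that $w[e]>0$ and $e-v\subseteq I$ for some $v\in e$. Then $e$ is untied, since otherwise Step 3 sets $w(v)=0$. One of the last two vertices of $e$ is in $I$, so all vertices of $e$ before the last are early. As they have positive weight, they were all selected. But selecting the second last vertex set the weight of the last one to $0$, a contradiction.

\medskip\noindent\textbf{Proof of (Q3).}
The last vertex of an untied edge has strictly larger time than the others. Hence $w^*(v)$ and $\tilde w(v)$ are determined by the labels of $v$ and its neighbors, together with the values $w^*(u)$, $\tilde w(u)$ at the neighbors $u$ with $t(u)<t(v)$. A vertex of time $1$ is never threatened. By induction on $t(v)$, the values $w^*(v)$ and $\tilde w(v)$ depend only on labels within distance $t(v)-1$ of $v$. Step 3 adds one to this distance.

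\medskip\noindent\textbf{Proof of (Q4).}
We may assume $p(v)>0$. For now, condition on all the times. Let $\Phi(x)=x\log(\hat p/x)$, with $\Phi(0)=0$. Until $v$ is visited, its weight changes only when it is threatened. Suppose that $u$ threatens $v$ through the edge $e$, and put $a=w(u)\le1/2$ and $b=w(v)$. A reset only replaces a negative value of $\Phi$ by $0$. So the expected value of $\Phi(w(v))$ after this visit, given the past, is at least
\[
(1-a)\,\Phi\Big(\frac b{1-a}\Big)=\Phi(b)+b\log(1-a)\ge\Phi(b)-2ab=\Phi(b)-2w[e].
\]
An edge $e$ can be used in this way only at the visit of its second last vertex, and just before that visit $\Ex[w[e]]\le p[e]$ by Claim~\ref{superclaim}. Also, (P3) gives
\begin{equation}\label{load}
\sum_{e\ni v}p[e]=p(v)\,d(v;G,p)\le Dp(v).
\end{equation}
Put $\lambda=\log(\hat p/p(v))$, so that $\lambda\ge8D$ by (P2). Since $w^*(v)$ is either $0$ or at least $p(v)$,
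\[
\lambda\Ex[w^*(v)]\ge\Ex[\Phi(w^*(v))]\ge\Phi(p(v))-2Dp(v)=(\lambda-2D)p(v).
\]
The visit of $v$ preserves its expected weight, so $\Ex[\tilde w(v)]=\Ex[w^*(v)]\ge\frac34p(v)$.

The weight lost in Step 3 satisfies
\[
\tilde w(v)-w(v)\le\sum_{e\ni v}\tilde w[e]\Big(\frac1{8D}+\one[e\text{ is tied}]\Big),
\]
and $\Ex[\tilde w[e]]\le p[e]$ by Claim~\ref{superclaim}. Now average over all times other than $t(v)$. Each edge is tied with probability at most $\binom k2/(2T)$, so by (R2) and \eqref{load} the expected loss is at most $p(v)/4$. Thus
\[
\Ex[w(v)\mid t(v)]\ge p(v)/2
\]
for every value of $t(v)$. If $v$ is early then $w(v)=\one[v\in I]$, and if $v$ is late then $v\notin I$. Each case has probability $1/2$, which gives (Q4).

\medskip\noindent\textbf{Proof of (Q5).}
Condition on the times, and let $u$ precede $v$. By Claim~\ref{superclaim}, $u$ is selected with probability at most $p(u)$. Whatever happens before the visit of $v$, it is then selected with probability at most $\hat p$. So, for any times, the expected number of pairs in $I\cap S$ is at most $|S|\hat p\sum_{u\in S}p(u)$. By inclusion--exclusion, (Q4) and (R1),
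\[
\Pr[I\cap S\ne\emptyset]\ge\Ex|I\cap S|-\Ex\binom{|I\cap S|}2\ge\Big(\frac14-ks\hat p\Big)\sum_{u\in S}p(u)\ge\frac18\sum_{u\in S}p(u).
\]
This completes the proof of Lemma~\ref{onecolor}. \qed

\subsection{Proof of Lemma \ref{roundlemma}}
For $v\in V$ and $c\in L(v)$, define the bad events
\begin{align*}
A_v&:\quad \textstyle\sum_{c'}w_{c'}(v)\one[v\notin I_{c'}]<K/8,\\
B_{v,c}&:\quad v\in U,\quad w_c(v)>0,\quad\text{and}\quad d(v;H'_c,w_c)>18\eta D.
\end{align*}
If none of them occurs, then the output is a $(D/2)$-system. Indeed, each $H'_c$ is triangle-free by Claim~\ref{traceclaim}. Property (P1) follows from (Q2) and the failure of $A_v$. Property (P2) holds because $8\hat p\le q^{-1/2}e^{-11D}$ for $D>1$. Property (P3) holds because $8^{k-1}\cdot18\eta D<D/2$. We show that each bad event has probability at most $2^{-s}$.

\medskip\noindent\textbf{The event $A_v$.}
The terms of the sum are independent and lie in $[0,q^{-1/2}]$. By (Q4) and (P1), the sum has mean at least $K/4\ge8$. The Chernoff bound and (R4) give $\Pr[A_v]\le e^{-\sqrt q}\le2^{-s}$.

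\medskip\noindent\textbf{The event $B_{v,c}$.}
Condition on all the labels of color $c$. This fixes $w_c$ and $I_c$, and we may assume that $w_c(v)>0$ and $v\notin I_c$. The other colors remain independent. So for $|S|\le ks$, properties (Q5), (P1) and (R3) give
\begin{equation}\label{escape}
\Pr[S\subseteq U]\le\prod_{c'\ne c}\exp\Big(-\frac18\sum_{u\in S}p_{c'}(u)\Big)\le e^{-(K-1)|S|/8}\le\eta^{|S|}.
\end{equation}
Let $\mathcal F$ be the family of distinct nonempty sets of the form $(e-v)\setminus I_c$ with $v\in e\in H_c$. If $v\in U$, then $d(v;H'_c,w_c)$ equals
\[
X=\sum_{f\in\mathcal F}w_c[f]\,\one[f\subseteq U].
\]
Since $w_c=1$ on $I_c$, (Q2) gives $\sum_{f\in\mathcal F}w_c[f]\le8D$. It also gives $w_c[f]\le\hat p^{|f|}$ for $f\in\mathcal F$. Fix a set $S$ with $|S|\le ks$. Treating the cases $f\not\subseteq S$ and $f\subseteq S$ separately, and using (R1),
\begin{equation}\label{onestep}
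\sum_{f\in\mathcal F}w_c[f]\,\eta^{|f\setminus S|}\le8\eta D+\big((1+\hat p)^{ks}-1\big)\le9\eta D.
\end{equation}
Now expand $X^s$, apply \eqref{escape} to $f_1\cup\dots\cup f_s$, and use \eqref{onestep} to sum over $f_s,f_{s-1},\dots,f_1$ in turn:
\[
\Ex[X^s]\le\sum_{f_1,\dots,f_s\in\mathcal F}\ \prod_{j=1}^sw_c[f_j]\,\eta^{|f_j\setminus(f_1\cup\dots\cup f_{j-1})|}\le(9\eta D)^s.
\]
Markov's inequality yields $\Pr[B_{v,c}]\le\Pr[X>18\eta D]\le2^{-s}$.

\medskip
By (Q3), the $q+1$ bad events at $v$ are determined by the labels, in all colors, of the vertices within distance $2T+1$ of $v$. Each is therefore mutually independent of all bad events at vertices more than $4T+2$ away from $v$. This leaves at most $(q+1)(q^{2k}+1)^{4T+2}$ events, so by (R4) the local lemma applies. \qed

\subsection{Final Step}\label{sec_finalstep}
Consider a $D$-system with $D\le1$. Independently for each $v$, choose color $c$ with probability
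\[
p_c^*(v)=\frac{p_c(v)}{\sum_{c'}p_{c'}(v)}\le \frac{p_c(v)}K.
\]
For $e\in H_c$, let $E_{e,c}$ be the event that all vertices of $e$ choose $c$. Edges have size at least two, so (P3) gives, for every $v$,
\[
\sum_c\ \sum_{e\in H_c:\ v\in e}\Pr[E_{e,c}]\le\sum_cp_c^*(v)\,\frac{d(v;H_c,p_c)}K\le\frac1K.
\]
The event $E_{e,c}$ is mutually independent of the events whose edges are disjoint from $e$. The remaining events, including $E_{e,c}$ itself, have total probability at most $k/K<1/4$. The local lemma provides a coloring of the system. \qed

\section{Triangle-free hypergraphs}\label{sec_trianglefree}
\begin{proof}[Proof of Claim \ref{superclaim}]
Consider the visit of $u$, and let $a=w(u)$. If $a=0$, nothing changes. Otherwise let $\zeta$ be the indicator that $u$ is selected, which has mean $a$ given the past. Let $r$ be the number of vertices of $f$ threatened by $u$. Apart from resets, which can only decrease it, $w[f]$ is multiplied by
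\[
\Big(\frac\zeta a\Big)^{\one[u\in f]}\Big(\frac{1-\zeta}{1-a}\Big)^r.
\]
If $u\in f$, this factor has mean $1$ when $r=0$ and vanishes when $r\ge1$. If $u\notin f$ and $r\le1$, it has mean $1$.

It remains to rule out the case that $u\notin f$ and $u$ threatens two vertices $x,y\in f$, through edges $e_x$ and $e_y$ respectively. Both $x$ and $y$ come after $u$, and $x$ is the only vertex of $e_x$ after $u$. Hence $y\notin e_x$, and likewise $x\notin e_y$. So $e_x$, $f$, $e_y$ meet $\{u,x,y\}$ in exactly $\{u,x\}$, $\{x,y\}$, $\{y,u\}$. This is a triangle in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim \ref{traceclaim}]
Every edge of $H'_c$ has the form $e\cap U$ with $e\in H_c$. The sets $e$ and $e\cap U$ meet any three vertices of $U$ in the same way, so a triangle in $H'_c$ would give one in $H_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $M=\max_i(\Delta_i/\log\Delta_i)^{1/(i-1)}$, so $M>1$. Since $\log x\le\sqrt x$, we have $\sqrt{\Delta_i}\le\Delta_i/\log\Delta_i\le M^{i-1}$. Therefore
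\[
\Delta_i\le M^{2k-2}\qquad\text{and}\qquad\Delta_i\le M^{i-1}\log\Delta_i\le2kM^{i-1}\log M.
\]
Let $C\ge100k^2K$ be sufficiently large in terms of $k$, put $q=\lceil CM\rceil$, and let lists $L(v)$ of size $q$ be given. Every vertex has at most $k^2M^{2k-2}\le q^{2k}$ neighbors, as Section~\ref{sec_algorithm} requires.

Take $H_c=H$ for every color $c$. Put $p_c(v)=K/q$ if $c\in L(v)$, and $p_c(v)=0$ otherwise. We check that this is a $D$-system for $D=(\log q)/50$. Property (P1) is clear. Property (P2) reads $K/q\le q^{-47/50}$, which holds because $q\ge C$ is large. For (P3),
\[
d(v;H,p_c)\le\sum_{i=2}^k\Delta_i\Big(\frac Kq\Big)^{i-1}\le2k\log q\sum_{i=2}^k\Big(\frac KC\Big)^{i-1}\le\frac{2k^2K}{C}\log q\le D.
\]
By Lemma~\ref{mainlemma} the system has a coloring, and this is a proper coloring of $H$ from the lists. Hence $\chi_l(H)\le q\le2CM$.
\end{proof}

\begin{thebibliography}{99}
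\bibitem{bernshteyn} A. Bernshteyn, \emph{The Johansson--Molloy theorem for DP-coloring}, Random Structures Algorithms \textbf{54} (2019), 653--664.

\bibitem{cm} J. Cooper and D. Mubayi, \emph{List coloring triangle-free hypergraphs}, Random Structures Algorithms \textbf{47} (2015), 487--519; arXiv:1302.3872.

\bibitem{dhawan} A. Dhawan, \emph{Fractional coloring via entropy}, arXiv:2603.17730.

\bibitem{fm} A. Frieze and D. Mubayi, \emph{On the chromatic number of simple triangle-free triple systems}, Electron. J. Combin. \textbf{15} (2008), R121.

\bibitem{jor} S. Janson, K. Oleszkiewicz, and A. Ruci\'nski, \emph{Upper tails for subgraph counts in random graphs}, Israel J. Math. \textbf{142} (2004), 61--92.

\bibitem{johansson} A. Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS Technical Report, 1996.

\bibitem{lp} L. Li and L. Postle, \emph{The chromatic number of triangle-free hypergraphs}, arXiv:2202.02839.

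\bibitem{martinssoncount} A. Martinsson, \emph{A simplified proof of the Johansson--Molloy theorem using the Rosenfeld counting method}, arXiv:2111.06214.

\bibitem{martinsson} A. Martinsson, \emph{Triangle-free $d$-degenerate graphs have small fractional chromatic number}, arXiv:2501.18238.

\bibitem{ms} A. Martinsson and R. Steiner, \emph{Random independent sets in triangle-free graphs}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{mcdiarmid} C. McDiarmid, \emph{Concentration}, in Probabilistic Methods for Algorithmic Discrete Mathematics, Springer, 1998, 195--248.

\bibitem{molloy} M. Molloy, \emph{The list chromatic number of graphs with small clique number}, J. Combin. Theory Ser. B \textbf{134} (2019), 264--284.

\bibitem{molloyreed} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{ps} S. Pettie and H.-H. Su, \emph{Distributed coloring algorithms for triangle-free graphs}, Inform. and Comput. \textbf{243} (2015), 263--280.

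\bibitem{yz} J. Yu and J. Zhang, \emph{Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs}, arXiv:2610.06499.
\end{thebibliography}
\end{document}
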